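\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bdim}{\mathbf{dim}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Tree modules and Kronecker modules over the prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every regular representation of a Kronecker quiver with at least four arrows, defined over the prime field, acquires a basis of tree shape after sufficiently many Auslander--Reiten translations, provided that the sum of the arrows is admitted as one more label. It follows that the number of indecomposable tree modules of a quiver is not bounded by any function of the Kac polynomial. Along suitable Weyl group orbits it tends to infinity in characteristic zero, and in characteristic $p$ it eventually agrees to leading order with the Kac polynomial at $p$. Kinser's inequality holds for almost all roots of these orbits in characteristic zero or large characteristic. We also determine the endomorphism algebras of the indecomposable tree modules of every wild quiver.
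\end{abstract}

\maketitle

\subsection*{keywords} tree modules, Kac polynomials, coefficient quivers, reflection functors, wild quivers.

\section{Introduction and main results}

In this paper we study which representations of a quiver are \emph{tree modules}, that is, admit a basis whose coefficient quiver is a tree, and how many of them there are. C.~M.~Ringel proved that exceptional representations are tree modules \cite{R98}, and he asked whether every root is the dimension vector of an indecomposable tree module. T.~Weist constructed such modules for imaginary Schur roots and for isotropic roots \cite{W}; see also \cite{R13,KW}.

A tree module is given by matrices with entries $0$ and $1$, so it is natural to regard it as a representation over ``the field with one element''. This suggests comparing the number $t_\bd$ of indecomposable tree modules of dimension vector $\bd$ with the value at $1$ of the Kac polynomial $A_\bd(q)$. R.~Kinser \cite{Ki} proved that for the quiver with $g$ loops the two numbers are polynomials in $g$ with the same leading term. In many examples he observed the inequality
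\begin{equation}\label{eq:Kinser}
t_\bd\geq A_\bd(1).
\end{equation}
H.~Franzen and T.~Weist \cite{FW} found further cases of equality and studied the growth of both sides. The problem we consider is whether the Kac polynomial controls $t_\bd$ in general.

We show that it does not. Our main result (theorem~\ref{thm:main}) says that an arbitrary regular Kronecker module over the prime field takes the shape of a tree after enough reflections. It applies to rank two subcategories of many quivers, among them the five subspace quiver and all trees with at least six leaves (proposition~\ref{prop:pairs}). For such quivers $t_\bd$ is unbounded on Weyl group orbits in characteristic zero, and in characteristic $p$ it follows $A_\bd(p)$ rather than $A_\bd(1)$ (theorem~\ref{thm:count}). As a second application, for every wild quiver, the endomorphism algebras of indecomposable tree modules are exactly the local algebras defined over the prime field (corollary~\ref{cor:end}). We are not aware of earlier results of either kind.

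We do not settle \eqref{eq:Kinser} in general, nor Ringel's question. We prove \eqref{eq:Kinser} for the infinite families of roots in corollary~\ref{cor:count}, and we prove that no inequality in the opposite direction exists.

Several tools come from earlier work. The gluing of tree modules along extension classes with a single non--zero entry is taken from \cite{R98,W}. We also use a vanishing lemma of O.~Kerner \cite{Ke89}, and the classical fact, going back to M\"obius and von Staudt, that a projective frame generates the projective geometry over the prime field.

The paper is organized as follows. Section~\ref{sec:trees} fixes the notation, section~\ref{sec:main} states the main result, and section~\ref{sec:pairs} explains how it produces tree modules. The two applications are stated in sections~\ref{sec:count} and \ref{sec:wild}. Sections~\ref{sec:proofmain} to \ref{sec:proofwild} contain the proofs.

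\subsection{Tree modules and Kac polynomials}\label{sec:trees}
Let $k$ be an algebraically closed field and let $F$ be its prime field. Quivers are finite and have no oriented cycles, and representations are finite dimensional. We write $\rep Q$ for the category of representations of $Q$ over $k$ and $\langle-,-\rangle$ for the Euler form.

Given bases of the spaces $X_i$ of a representation $X$, the \emph{coefficient quiver} has the basis vectors as vertices and one arrow for each non--zero matrix entry. We call $X$ a \emph{tree module} (a \emph{forest module}) if this graph is a tree (a forest) for some choice of bases. An indecomposable forest module is a tree module. After rescaling the basis, all the non--zero entries of a forest module equal $1$. Hence forest modules are defined over $F$, and the number $t_\bd$ of isomorphism classes of indecomposable tree modules of dimension vector $\bd$ is finite.

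For two representations $X$ and $Y$, the spaces $\Hom(X,Y)$ and $\Ext^1(X,Y)$ are the kernel and the cokernel of
\begin{equation}\label{eq:complex}
\bigoplus_{i}\Hom_k(X_i,Y_i)\longrightarrow\bigoplus_{a:i\to j}\Hom_k(X_i,Y_j),\qquad (g_i)\mapsto (Y_ag_i-g_jX_a).
\end{equation}
When bases are fixed, a class in $\Ext^1(X,Y)$ is called \emph{elementary} if it has a representative with exactly one non--zero matrix entry. The elementary classes span $\Ext^1(X,Y)$.

The Kac polynomial $A_\bd(q)$ counts the absolutely indecomposable representations of dimension vector $\bd$ over $\mathbb F_q$. For a positive root $\bd$ it is monic of degree $1-\langle\bd,\bd\rangle$, and positive roots in the same Weyl group orbit have the same Kac polynomial \cite{K83}.

\subsection{The main result}\label{sec:main}
Let $V$ be a vector space over $F$ of dimension $m\geq4$. A \emph{$V$--module} $M$ is a linear map $U\to V\otimes W$, where $U$ and $W$ are finite dimensional over $F$. After a choice of basis in $V$, this is a representation over $F$ of the Kronecker quiver $K_m$ with $m$ arrows. Its dimension vector is $(u,w)=(\dim U,\dim W)$.

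The module $M$ is \emph{regular} if it has no preprojective or preinjective summand. In this case $U\to V\otimes W$ is injective, and the contraction $V^*\otimes U\to W$ is surjective. Let $U'$ be the kernel of the contraction. The inclusion $U'\subset V^*\otimes U$ is a $V^*$--module, which we denote by $\sigma M$. This is the reflection functor of \cite{BGP}. It is an exact equivalence from regular $V$--modules to regular $V^*$--modules, and $\tau=\sigma^2$ is the Auslander--Reiten translation.

A \emph{presentation} of $M$ consists of a basis of $U$, whose elements are called \emph{sources}, and a basis of $W$, whose elements are called \emph{sinks}. We identify each source $z$ with its image and write
$$
z=\sum_{y}\ell(z,y)\otimes y,\qquad \ell(z,y)\in V,
$$
where $y$ runs over the sinks. The \emph{graph} of the presentation joins $z$ to $y$ when $\ell(z,y)\neq0$, and $\ell(z,y)$ is the \emph{label} of this edge.

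A \emph{frame} of $V$ is a family $f_0,\dots,f_m$ that spans $V$ and has sum zero. Any $m$ of these vectors form a basis.

\begin{theorem}\label{thm:main}
Let $f_0,\dots,f_m$ be a frame of $V$ and let $M$ be a regular $V$--module. For all but finitely many $n\in\mathbb Z$, the module $\tau^nM$ has a presentation whose graph is a forest and each of whose labels is a multiple of one of $f_0,\dots,f_m$.
\end{theorem}

The frame cannot be replaced by a basis. Indeed, a forest whose labels are multiples of $f_1,\dots,f_m$ is fixed, up to isomorphism, by the torus that rescales these vectors, and $\tau$ preserves this property. Among the modules of dimension vector $(1,1)$, only $m$ are fixed.

\subsection{Framed pairs}\label{sec:pairs}
We now describe a situation in which the $m+1$ labels of theorem~\ref{thm:main} are all realized by single matrix entries. Recall that a representation is \emph{exceptional} if it is indecomposable and has no self--extensions. Its endomorphism ring is then $k$.

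\begin{definition}
A \emph{framed pair} in $\rep Q$ is a pair $(A,B)$ of exceptional representations, with bases whose coefficient quivers are trees, such that:
\begin{enumerate}
\item $\Hom(A,B)=\Hom(B,A)=\Ext^1(A,B)=0$;
\item $\Ext^1(B,A)$ has dimension $m\geq4$, and it contains $m+1$ elementary classes any $m$ of which are linearly independent.
\end{enumerate}
\end{definition}

We rescale the $m+1$ classes so that their sum is zero. They then form a frame of their $F$--span $V$, and $k\otimes V=\Ext^1(B,A)$. A $V$--module $M$ defines an extension
$$
0\to A\otimes W\to\Theta(M)\to B\otimes U\to0 .
$$

\begin{proposition}\label{prop:theta}
The construction $\Theta$ is the composite of $k\otimes-$ with a fully faithful exact functor $\rep K_m\to\rep Q$. If $M$ is regular, then $\Theta(\tau^nM)$ is a forest module for all but finitely many $n\in\mathbb Z$.
\end{proposition}

\begin{proposition}\label{prop:pairs}
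A quiver has a framed pair if it has a full subquiver which is either a tree with at least six leaves, in any orientation, or the five subspace quiver.
\end{proposition}

\subsection{Counting tree modules}\label{sec:count}
Let $(A,B)$ be a framed pair, and put $\alpha=\bdim A$ and $\beta=\bdim B$. For $N\geq2$ let $\Delta_N$ be the set of vectors $\bd=w\alpha+u\beta$, with $u,w$ positive integers, such that $1-\langle\bd,\bd\rangle=N$. These vectors are imaginary roots, and $\Delta_N$ is infinite whenever it is not empty. We write $A^{K}_{u,w}(q)$ for the Kac polynomial of $K_m$ at $(u,w)$. Both $A^K_{u,w}$ and $A_\bd$ are monic of degree $N$.

\begin{theorem}\label{thm:count}
Only finitely many polynomials $A_\bd$ and $A^K_{u,w}$ occur for $\bd\in\Delta_N$. Moreover:
\begin{enumerate}
\item if $k$ has characteristic zero, then for every $r$ we have $t_\bd\geq r$ for all but finitely many $\bd\in\Delta_N$;
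\item if $k$ has characteristic $p>0$, then for all but finitely many $\bd\in\Delta_N$ we have
$$
A^K_{u,w}(p)\leq t_\bd\leq A_\bd(p).
$$
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:count}
Suppose that $\Delta_N$ is not empty.
\begin{enumerate}
\item In characteristic zero, and in every sufficiently large characteristic, \eqref{eq:Kinser} holds for all but finitely many $\bd\in\Delta_N$.
\item In characteristic zero, $t_\bd$ is not bounded above by any function of the polynomial $A_\bd$.
\item For each prime $p$ and all but finitely many $\bd\in\Delta_N$, the number $t_\bd$ is larger in characteristic zero than in characteristic $p$.
\end{enumerate}
\end{corollary}

\begin{example}
For the five subspace quiver, the pair constructed in section~\ref{sec:proofpairs} has $m=4$ and $\alpha+\beta=(4;1,2,2,2,1)$. This is a root with $N=3$, and $A^K_{1,1}(q)=q^3+q^2+q+1$. Its Weyl group orbit therefore contains roots with at least $p^3+p^2+p+1$ indecomposable tree modules in characteristic $p$, and roots with arbitrarily many in characteristic zero.
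\end{example}

\subsection{Endomorphism algebras}\label{sec:wild}
A connected quiver is \emph{wild} if it is neither Dynkin nor extended Dynkin. Our second application needs no further hypothesis on the quiver.

\begin{theorem}\label{thm:wild}
Let $Q$ be a connected wild quiver, let $\Lambda$ be a finite dimensional $F$--algebra, and let $L_1,\dots,L_r$ be finite dimensional $\Lambda$--modules. There is a fully faithful exact functor from finite dimensional $k\otimes\Lambda$--modules to $\rep Q$ which sends every $k\otimes L_i$ to a forest module.
\end{theorem}

\begin{corollary}\label{cor:end}
Let $Q$ be a connected wild quiver. A finite dimensional $k$--algebra is the endomorphism algebra of an indecomposable tree module of $Q$ if and only if it is local and defined over $F$.
\end{corollary}

\section{Proof of theorem~\ref{thm:main}}\label{sec:proofmain}

Transposition sends $U\to V\otimes W$ to $W^*\to V\otimes U^*$. It is a duality, so it exchanges $\tau$ and $\tau^{-1}$, and it preserves graphs and labels. Hence it is enough to treat large positive $n$.

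We follow the modules $M,\sigma M,\sigma^2M,\dots$ and improve their presentations in three stages. First we make every source adjacent to at most two sinks. Then we remove the cycles of the graph. Finally we move the labels into the frame. Only the last stage uses that $F$ is a prime field.

Throughout this section $E$ denotes $V$ or $V^*$, and all the modules are regular.

\subsection{Reflecting a presentation}
Let $M$ be an $E$--module with a presentation. Suppose that each source has been written as
\begin{equation}\label{eq:expr}
z=v_1\otimes s_1+\dots+v_r\otimes s_r,
\end{equation}
where $v_1,\dots,v_r\in E$ are linearly independent and $s_1,\dots,s_r\in W$ are non--zero. The number $r$ depends on $z$. We call a pair $h=(z,i)$ a \emph{port} of $z$, and we put $z_h=z$, $s_h=s_i$ and
$$
K_z=\langle v_1,\dots,v_r\rangle^\perp\subset E^*,\qquad
X_h=\{\xi\in E^*:\ \xi(v_j)=\delta_{ij}\text{ for all }j\}.
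$$
The set $X_h$ is a coset of $K_z$. It spans a subspace of dimension $m-r+1$, and distinct elements of $X_h$ are not proportional.

Let $H$ be the set of all ports. The contraction $E^*\otimes U\to W$ is the composite of the surjection $E^*\otimes U\to F^H$, which sends $\xi\otimes z$ to the values $\xi(v_i)$ at the ports of $z$, and the map $c\mapsto\sum c_hs_h$. The kernel of the first map is $\bigoplus_zK_z\otimes z$. We therefore obtain a presentation of $\sigma M$ as follows.
\begin{enumerate}
\item[(R1)] The new sinks are the old sources.
\item[(R2)] For each old source $z$ choose a basis of $K_z$. Each of its elements $\kappa$ gives a new source $\kappa\otimes z$.
\item[(R3)] Choose a basis of the space of linear relations $\sum c_hs_h=0$. Each of its elements gives a new source $\sum c_h\,\xi_h\otimes z_h$, where $\xi_h\in X_h$.
\end{enumerate}
The covectors $\xi_h$ in (R3) may be chosen separately for each relation. All our arguments exploit this freedom.

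A \emph{leaf} is a source adjacent to exactly one sink. If $r\leq m-1$ in \eqref{eq:expr}, then (R2) attaches a leaf to the new sink $z$. A source is \emph{free} if its labels are linearly independent. A presentation is \emph{free} if all its sources are free and have degree at most $m-1$. It is \emph{binomial} if all its sources are free and have degree at most two. The \emph{length} of a cycle in the graph is the number of sources on it, which is at least two. The \emph{cycle rank} is the first Betti number of the graph.

Suppose that the presentation is free. We take for \eqref{eq:expr} the expansion in the sinks, so that the ports are the edges of the graph. Since the contraction is surjective, each sink $y$ has at least one port. The ports at $y$ belong to different sources.

For each $y$ choose a spanning tree on the set of its ports. The edges $\{h,h'\}$ of these trees give a basis of relations $s_h-s_{h'}=0$. For each of them choose non--proportional $\xi_h\in X_h$ and $\xi_{h'}\in X_{h'}$, which is possible because $X_h$ has at least two elements. We call this an \emph{ordinary step}.

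\begin{lemma}\label{lem:ordinary}
An ordinary step turns a free presentation of $M$ into a binomial presentation of $\sigma M$ with the same cycle rank, in which every sink has a leaf. Given a cycle of the old graph, the spanning trees can be chosen so that the new graph has a cycle of the same length.
\end{lemma}
\begin{proof}
The new sources are leaves, or have the form $\xi_h\otimes z_h-\xi_{h'}\otimes z_{h'}$. Apart from the leaves, the new graph arises from the old one by replacing the star at each sink with a subdivided tree on its neighbours. This does not change the cycle rank. For the last claim, at each sink of the cycle we choose a tree in which the two ports on the cycle are adjacent.
\end{proof}

\subsection{Binomial presentations}
We say that a presentation has \emph{width at most $n$} if every sink has a leaf, and if there are a two--dimensional subspace $P\subset E$ and expressions \eqref{eq:expr} with the following properties:
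\begin{enumerate}
\item[(W1)] $r\leq m-1$ for every source, and every $s_i$ involves at most $n$ sinks;
\item[(W2)] if some $s_i$ involves at least two sinks, then each of them has a leaf with label in $P$.
\end{enumerate}

\begin{lemma}\label{lem:start}
For all large $n$ the module $\sigma^nM$ has a presentation of finite width.
\end{lemma}
\begin{proof}
Fix dual bases of $V$ and $V^*$. Let $U_n$ and $W_n$ be the two spaces of $\sigma^nM$. We use the letters $x_1,\dots,x_m$ both for the basis dual to that of its label space and for the corresponding contractions $U_n\to W_n$.

We first show that $x_3$ is surjective for large $n$. Let $Y$ be the indecomposable module of dimension vector $(m-1,1)$ on which $x_3$ vanishes. It is regular, because its Euler form is $2-m<0$. A non--zero functional on the cokernel of $x_3$ gives a non--zero map $\sigma^nM\to Y$. Kerner's lemma \cite{Ke89} states that $\Hom(\tau^jZ,Y)=0$ for $j\gg0$ whenever $Z$ and $Y$ are regular modules over a wild hereditary algebra. Applying it to $M$ and $\sigma M$, after extension of scalars, proves the claim.

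The space $U_{n+1}$ consists of the tuples $(u_1,\dots,u_m)\in U_n^m$ with $\sum x_iu_i=0$, and its $m$ contractions are the projections. If $x_3$ is surjective on $U_n$, then $u_1$ and $u_2$ can be prescribed arbitrarily. Thus, for all large $n$, the map $(x_1,x_2):U_n\to W_n^2$ is surjective, and so
$$
U_n=\ker x_1+\ker x_2 .
$$

Choose a basis of $U_n$ inside $\ker x_1\cup\ker x_2$ and use it as the set of sinks of $\sigma^{n+1}M$. If such a basis vector $z$ lies in $\ker x_i$, then $x_i\otimes z\in U_{n+1}$. This gives every sink a leaf with label in $P=\langle x_1,x_2\rangle$. These leaves are linearly independent. We complete them to a basis of $U_{n+1}$ by elements that are killed by one of the first two contractions. Such elements are tensors of rank at most $m-1$, so (W1) and (W2) hold for some width.
\end{proof}

\begin{lemma}\label{lem:width}
If $M$ has a presentation of width at most $n$, with $n\geq2$, then $\sigma M$ has a presentation of width at most $n-1$.
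\end{lemma}
\begin{proof}
For each sink $y$ choose a leaf $\lambda_y=v_y\otimes y$, with $v_y\in P$ whenever (W2) provides one. The ports of these leaves carry a basis of $W$. So every other port $h$ gives a relation $s_h=\sum c_yy$, and these relations form a basis. The corresponding new source is
$$
z'_h=\xi_h\otimes z_h-\sum_yc_y\,\xi_y\otimes\lambda_y .
$$
Here we fix $\xi_h\in X_h$, and $\xi_y$ may be any covector with $\xi_y(v_y)=1$. If $s_h$ involves one sink $y$, we take $\xi_y$ not proportional to $\xi_h$.

Suppose that $s_h$ involves two different sinks $y_1$ and $y_2$. Choose $\eta_1,\eta_2\in E^*$ which restrict to a basis of $P^*$ and satisfy $\eta_1(v_{y_1})\neq0$ and $\eta_2(v_{y_2})\neq0$. We may assume that $\xi_h,\eta_1,\eta_2$ are linearly independent. Indeed, if $\xi_h=a_1\eta_1+a_2\eta_2$ with $a_i\neq0$, it suffices to add a non--zero element of $P^\perp$ to $\eta_i$.

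For every sink $y$ in $s_h$, one of $\eta_1(v_y)$ and $\eta_2(v_y)$ is non--zero. So we can take each $\xi_y$ to be a multiple of $\eta_1$ or of $\eta_2$, using $\eta_1$ for $y_1$ and $\eta_2$ for $y_2$. Then
$$
z'_h=\xi_h\otimes z_h+\eta_1\otimes s'+\eta_2\otimes s'',
$$
where $s'$ and $s''$ are non--zero and each involves at most $n-1$ of the new sinks $\lambda_y$. Since $3\leq m-1$, condition (W1) holds.

Every new sink has a leaf by (R2). Finally, fix a two--dimensional subspace $P'\subset E^*$. Each $K_{\lambda_y}$ is a hyperplane, so we can choose a basis of it that contains an element of $P'$. This gives (W2).
\end{proof}

A presentation of width one is free, as one sees by collecting the terms of \eqref{eq:expr} with the same sink. By lemmas~\ref{lem:start}, \ref{lem:width} and \ref{lem:ordinary}, some $\sigma^nM$ has a binomial presentation.

\subsection{Removing the cycles}
If the two labels of a source on a cycle are proportional, that source has a single port, and the next reflection shortens the cycle. The following lemma arranges such a coincidence.

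\begin{lemma}\label{lem:cycle}
Suppose that $M$ has a binomial presentation of cycle rank $c$ with a cycle of length $l$. If $l=2$, then $\sigma^4M$ has a binomial presentation of cycle rank $c-1$. If $l\geq3$, then $\sigma^4M$ has a binomial presentation of cycle rank $c$ with a cycle of length $l-1$.
\end{lemma}
\begin{proof}
\emph{First reflection.} We perform an ordinary step that keeps the cycle. Let $y$ be a sink on the new cycle, and let
$$
z=a\otimes y+b\otimes y_1,\qquad z'=a'\otimes y+b'\otimes y_2
$$
be the two sources next to it on the cycle. Up to sign, $a$ and $a'$ are chosen from sets $X_h$ that span subspaces of dimension $m-1\geq3$. So we may choose $b$ and $b'$ first, and then choose $a,a'\notin\langle b,b'\rangle$.

\emph{Second reflection.} A vector space is not the union of two proper subspaces. Hence there is a covector $\xi$ with $\xi(b)=\xi(b')=0$ which vanishes neither on $a$ nor on $a'$. We perform an ordinary step that keeps the cycle, with one exception. For the relation between the ports of $z$ and $z'$ at $y$, we use the proportional covectors $\xi/\xi(a)$ and $\xi/\xi(a')$. The resulting source is
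$$
e=\xi\otimes s,\qquad s=\xi(a)^{-1}z-\xi(a')^{-1}z'.
$$
All the other sources are free of degree at most two, and every sink has a leaf. The graph has cycle rank $c$, and $e$ lies on a cycle of length $l$. Let $e_1$ and $e_2$ be the other sources of this cycle that are adjacent to $z$ and to $z'$ respectively. They coincide exactly when $l=2$.

\emph{Third reflection.} We give $e$ the single port with vector $s$, and we use the edges as ports for the other sources. Let $\Gamma_0$ be the graph with $e$ removed. It has cycle rank $c-1$, and all the sinks have ports in it. As a basis of relations we take those given by spanning trees on the ports of $\Gamma_0$, together with the relation that expresses $s$ through the port of $e_1$ at $z$ and the port of $e_2$ at $z'$.

We treat the relations of the first kind as in an ordinary step, keeping the rest of the cycle. As in lemma~\ref{lem:ordinary}, they produce a graph of cycle rank $c-1$. In it the new sinks $e_1$ and $e_2$ are joined by a path through $l-2$ sources. We must still add the new sink $e$ with its leaves, and one more source
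$$
\xi_0\otimes e+\xi_1\otimes e_1+\xi_2\otimes e_2 .
$$
Each $\xi_i$ ranges over a non--zero multiple of a set $X_h$, and this set spans a subspace of dimension at least three.

If $l\geq3$, we choose $\xi_0,\xi_1,\xi_2$ linearly independent. The graph then has cycle rank $c$ and a cycle of length $l-1$.

If $l=2$, then $\xi_1$ and $\xi_2$ come from the two different ports of $e_1=e_2$. So they are linearly independent, and $\xi_1+\xi_2\neq0$. We choose $\xi_0$ not proportional to $\xi_1+\xi_2$. The last source then has degree two and creates no cycle, so the cycle rank is $c-1$.

\emph{Fourth reflection.} In both cases the presentation is free, because $3\leq m-1$. We conclude by an ordinary step.
\end{proof}

Repeating lemma~\ref{lem:cycle}, and then performing one more ordinary step, we reach a binomial presentation of some $\sigma^nM$ whose graph is a forest and in which every sink has a leaf. Ordinary steps preserve these properties.

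\subsection{Moving the labels into the frame}
For $i\neq j$ let $\rho_{ij}\in V^*$ be the covector with value $1$ on $f_i$, value $-1$ on $f_j$ and value $0$ on the other frame vectors. The $\rho_{ij}$ span $V^*$.

We define the \emph{depth} of a non--zero element of $V$ or $V^*$. The non--zero multiples of the $f_i$ and of the $\rho_{ij}$ have depth $0$. An element $v$ has depth at most $n+1$ if $v^\perp$ is spanned by elements of depth at most $n$. These conditions become weaker as $n$ grows, because $f_i^\perp$ is spanned by the $\rho_{jl}$ with $j,l\neq i$, and $\rho_{ij}^\perp$ is spanned by the $f_l$ with $l\neq i,j$.

\begin{lemma}\label{lem:depth}
Every non--zero element of $V$ or $V^*$ has finite depth.
\end{lemma}
\begin{proof}
Suppose that a subspace $L$ of $V$ or $V^*$ has a basis of elements of finite depth. Extend it to a basis of the whole space by elements of depth $0$. The dual basis consists of elements of finite depth, so $L^\perp$ is spanned by such elements. Hence the subspaces of $V$ spanned by elements of finite depth are closed under sums and intersections. It is therefore enough to show that the lattice $\mathcal L$ of subspaces generated by the lines $Ff_i$ contains every line of $V$. The claim for $V^*$ then follows from the definition.

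For a non--empty $I\subset\{1,\dots,m\}$, the vector $\sum_{i\in I}f_i$ spans
$$
\langle f_i:i\in I\rangle\cap\langle f_j:j\in\{0,\dots,m\}\setminus I\rangle .
$$
The vector $f_1-f_2$ spans $\langle f_1,f_2\rangle\cap\langle f_1+f_3,f_2+f_3\rangle$. The vector $-f_1+f_2+\dots+f_m$ spans $\langle f_0,f_1\rangle\cap\langle f_1-f_2,f_3+\dots+f_m\rangle$. So all these lines belong to $\mathcal L$.

Consider the following linear maps, written in the basis $f_1,\dots,f_m$: the permutations, the sign change $f_1\mapsto-f_1$, and the transvection $f_1\mapsto f_1-f_2$. By the above, each of them sends the $m+1$ generators of $\mathcal L$ into $\mathcal L$, and hence sends $\mathcal L$ into itself. As a monoid they generate the image of $GL_m(\mathbb Z)$. This group is transitive on the lines of $V$, since $F$ is $\mathbb Q$ or $\mathbb F_p$.
\end{proof}

We now continue with ordinary steps of a special kind. At each sink $y$ we choose a leaf $a\otimes y$, and we take as spanning tree the star centred at its port. Let $h$ be another port at $y$, with label $v$. We have to choose two covectors for the relation between $h$ and the centre.

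First we choose $\xi_h\in X_h$. If $z_h$ is a leaf, we take $\xi_h$ of depth $0$, which is possible because some element of depth $0$ does not vanish on $v$. Otherwise $z_h$ has a second label $b$. Let $n\geq0$ be minimal such that $b$ has depth at most $n+1$. Then $b^\perp$ is spanned by elements of depth at most $n$. One of them does not vanish on $v$, because $v$ and $b$ are independent. We take $\xi_h$ to be a multiple of it.

For the port of the leaf we choose a covector $\xi$ of depth $0$, with $\xi(a)=1$, that is not proportional to $\xi_h$. There are two cases.
\begin{itemize}
\item If $a\in V^*$, then at least two frame vectors do not vanish on $a$, and one of them will do.
\item If $a=\sum a_if_i\in V$, then the $a_i$ are not all equal, and $\rho_{ij}(a)=a_i-a_j$. For any $i\neq j$ there is an index $l\notin\{i,j\}$ with $a_l\neq a_i$ or $a_l\neq a_j$. So there are at least two non--proportional choices for $\xi$. When $\xi_h$ is a multiple of $\rho_{ij}$, we take $\xi$ to be a multiple of $\rho_{il}$ or $\rho_{jl}$ with $l\notin\{i,j\}$.
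\end{itemize}
Finally, in (R2) we always choose a basis of $K_z$ whose largest depth is as small as possible.

By lemma~\ref{lem:depth}, the labels of the sources of degree two have a finite largest depth. Each step lowers it until it is $0$, and it then remains $0$. From that point on, the two labels of such a source $z$ are multiples of $f_i$ and $f_j$, or multiples of $\rho_{ij}$ and $\rho_{il}$, with distinct indices. In the first case $K_z$ is spanned by the $\rho_{i'j'}$ with $i',j'\notin\{i,j\}$. In the second case it is spanned by the $f_{l'}$ with $l'\notin\{i,j,l\}$. So these sources only produce leaves with labels of depth $0$.

A leaf whose label has depth at most $n+1$ produces leaves whose labels have depth at most $n$. Hence, for all large $n$, the module $\sigma^nM$ has a presentation whose graph is a forest and whose labels all have depth $0$. For even $n$ the labels lie in $V$, so they are multiples of frame vectors. This proves theorem~\ref{thm:main}.

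\section{Proof of propositions~\ref{prop:theta} and \ref{prop:pairs}}\label{sec:proofpairs}

The following lemma is standard, see \cite{R76,R98,W}. A \emph{brick} is a representation with endomorphism ring $k$.

\begin{lemma}\label{lem:glue}
Let $Q'$ be a quiver in which every vertex is a source or a sink. For each vertex $i$ let $X^i\in\rep Q$ be a brick, and assume that $\Hom(X^i,X^j)=0$ for $i\neq j$. For each arrow $a:i\to j$ let $\eta_a\in\Ext^1(X^i,X^j)$, and assume that the classes of the arrows from $i$ to $j$ are linearly independent. For $R\in\rep Q'$ consider the extension
$$
0\to\bigoplus_{j\ \mathrm{sink}}X^j\otimes R_j\to G(R)\to\bigoplus_{i\ \mathrm{source}}X^i\otimes R_i\to0
$$
with class $\sum\eta_a\otimes R_a$. Then $G$ is a fully faithful exact functor. If the $X^i$ have bases with tree coefficient quivers in which the $\eta_a$ are elementary, then $G$ sends forest modules to forest modules.
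\end{lemma}
\begin{proof}
Fixing representatives of the $\eta_a$ makes $G$ an exact functor. A morphism $G(R)\to G(R')$ preserves the displayed subobject, so it induces linear maps $g_i:R_i\to R'_i$. It is determined by them, because there are no maps from the quotient to the subobject. A family $(g_i)$ arises in this way if and only if it is compatible with the two extension classes. By linear independence, this means that $(g_i)$ is a morphism $R\to R'$.

For the last claim, use representatives with one non--zero entry. The coefficient quiver of $G(R)$ is then obtained from that of $R$ by replacing each vertex with a tree, and each edge with one edge between the corresponding trees.
\end{proof}

We prove proposition~\ref{prop:theta}. The first claim is lemma~\ref{lem:glue} for $Q'=K_m$, with the classes $f_1,\dots,f_m$. For the second, take a presentation of $\tau^nM$ as in theorem~\ref{thm:main}. Each of its labels, including the multiples of $f_0$, has a representative with one non--zero entry. Using these representatives for the extension class, we see as in the lemma that $\Theta(\tau^nM)$ has a forest as coefficient quiver.

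We prove proposition~\ref{prop:pairs}. The complex \eqref{eq:complex} only depends on a full subquiver containing the supports. So we may assume that $Q$ itself is the tree or the five subspace quiver.

Let $Q$ be a tree with leaves $l_*,l_0,\dots,l_m$, where $m\geq4$, and let $Z$ be the set of its other vertices. We define $A$ and $B$ to have one--dimensional spaces and identity maps on the following supports. Both supports contain $Z$. For $0\leq i\leq m$, the leaf $l_i$ is added to the support of $B$ if it is a source, and to that of $A$ if it is a sink. For $l_*$ we use the opposite rule. The supports are subtrees, so $A$ and $B$ are exceptional tree modules.

In \eqref{eq:complex}, for either order of $A$ and $B$, the left hand side is $k^Z$. The component corresponding to the arrows inside $Z$ is surjective, and its kernel is the line of constant vectors.

For $(X,Y)=(A,B)$, the only other arrow that contributes is the one at $l_*$. The map \eqref{eq:complex} is then bijective. For $(X,Y)=(B,A)$, the other arrows that contribute are those at $l_0,\dots,l_m$, and the constant vector $1$ has image $\pm1$ at each of them. So $\Hom(B,A)=0$, and $\Ext^1(B,A)$ is the quotient of $k^{m+1}$ by a vector with no zero coordinate. The $m+1$ coordinate vectors give the required elementary classes.

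Let now $Q$ be the five subspace quiver, with arrows $i\to0$ for $1\leq i\leq5$. Let $A$ be the projective representation of dimension vector $(1;0,0,0,0,1)$. Let $B_0$ have basis $g_1,g_2,g_3$, and let $B$ be given by $B_5=0$ and the subspaces
$$
B_1=\langle g_3\rangle,\quad B_2=\langle g_2,\,g_3-g_1\rangle,\quad B_3=\langle g_1,\,g_3-g_2\rangle,\quad B_4=\langle g_1,\,g_2\rangle .
$$
In the displayed bases the coefficient quiver is a tree. An endomorphism of $B$ preserves the lines $B_3\cap B_4$, $B_2\cap B_4$ and $B_1$, so it is diagonal. It also preserves $B_2$ and $B_3$, so it is a scalar. The Euler form of $(3;1,2,2,2,0)$ is $1$, and hence $B$ is exceptional. Since $A$ is projective and $B_5=0$, we have $\Hom(A,B)=\Ext^1(A,B)=0$.

For $(X,Y)=(B,A)$, the map \eqref{eq:complex} is, up to sign, the injection $B_0^*\to k^7$ that evaluates a functional on the seven displayed vectors. Hence $\Hom(B,A)=0$ and $\dim\Ext^1(B,A)=4$. The functionals that vanish on $g_3-g_1$ and $g_3-g_2$ form a line, and a non--zero one vanishes on none of the other five vectors. So the five corresponding elementary classes satisfy a single relation, all of whose coefficients are non--zero. Any four of them are therefore linearly independent.

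\section{Proof of theorem~\ref{thm:count}}

For $\bd=w\alpha+u\beta$ we have $\langle\bd,\bd\rangle=u^2+w^2-muw$. The translation $\tau$ acts on the dimension vectors $(u,w)$ by a matrix that preserves this form and has real eigenvalues $\mu>1$ and $\mu^{-1}$. In eigencoordinates, the positive solutions of $u^2+w^2-muw=1-N$ form one branch of a hyperbola, on which $\tau$ acts freely with a compact fundamental domain. So $\Delta_N$ is a finite union of infinite $\tau$--orbits.

On the plane spanned by the real roots $\alpha$ and $\beta$, the action of $\tau$ is that of a product of the reflections in $\alpha$ and $\beta$. These reflections belong to the Weyl group of $Q$. Hence both $A_\bd$ and $A^K_{u,w}$ are constant on each orbit. This proves the first claim, and it reduces (1) and (2) to a single orbit.

Fix a point $(u,w)$ of this orbit. Let $M_1,\dots,M_r$ be pairwise non--isomorphic absolutely indecomposable $V$--modules of dimension vector $(u,w)$. They are regular, because $(u,w)$ is imaginary. They remain non--isomorphic over $k$ by the Noether--Deuring theorem. By proposition~\ref{prop:theta}, for all but finitely many $n$ the representations
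$$
\Theta(\tau^nM_1),\ \dots,\ \Theta(\tau^nM_r)
$$
are pairwise non--isomorphic indecomposable tree modules. Thus $t_\bd\geq r$ for all but finitely many $\bd$ in the orbit.

In characteristic $p$ we can take $r=A^K_{u,w}(p)$. Conversely, every indecomposable tree module comes from an absolutely indecomposable representation over $\mathbb F_p$, so $t_\bd\leq A_\bd(p)$. This proves (2).

Suppose that $F=\mathbb Q$. The imaginary roots of $K_m$, for $m\geq3$, are Schur roots \cite{K80}. So the bricks form a non--empty open subset of the representation space, and their orbits have codimension $N>0$. The rational points are Zariski dense, so they meet infinitely many of these orbits. We can therefore take $r$ arbitrarily large, which proves (1).

Corollary~\ref{cor:count} follows. Only finitely many polynomials $A_\bd$ occur, so on $\Delta_N$ the numbers $A_\bd(1)$ are bounded, and so are the numbers $A_\bd(p)$ for a fixed $p$. This gives all the claims that involve characteristic zero. The finitely many polynomials $A^K_{u,w}$ are monic of positive degree, so for large $p$ their values at $p$ exceed all the $A_\bd(1)$.

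\section{Proof of theorem~\ref{thm:wild}}\label{sec:proofwild}

Let $S$ be the six subspace quiver. We compose fully faithful exact functors
$$
\operatorname{mod}(k\otimes\Lambda)\longrightarrow\rep K_4\longrightarrow\rep S\longrightarrow\rep K_3\longrightarrow\rep Q .
$$

By a construction of S.~Brenner \cite{B}, the finite dimensional $\Lambda$--modules embed fully and exactly into the category of vector spaces with two endomorphisms $x$ and $y$, compatibly with extension of scalars. To such a triple $(W,x,y)$ we associate the representation of $K_4$ with two copies of $W$ and the maps $1,x,y,0$. This is again a full exact embedding. Its image consists of regular modules, because every summand has two spaces of equal dimension.

By proposition~\ref{prop:pairs}, the quiver $S$ has a framed pair with $m=4$. We apply $\tau^n$ and then the functor of proposition~\ref{prop:theta}. For large $n$, the images of all the $k\otimes L_i$ in $\rep S$ are forest modules. It remains to construct the last two functors so that they send forest modules to forest modules.

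Let $x_1,x_2,x_3$ be the arrows of $K_3$. Let $(a,b,c,d)$ be a word in $\{1,2,3\}$ with no two consecutive letters equal. It defines a tree module of dimension vector $(2,3)$, with basis $z,z',y_1,y_2,y_3$ and with
$$
x_az=y_1,\qquad x_bz=y_2,\qquad x_cz'=y_2,\qquad x_dz'=y_3
$$
as its only non--zero entries. Every non--zero vector of $\langle z,z'\rangle$ generates a subspace of dimension at least two in $\langle y_1,y_2,y_3\rangle$, and $z,z'$ together generate all of it. So these modules are stable. In particular they are bricks, and every non--zero map between two of them is an isomorphism.

They are push--downs of indecomposable representations of the universal cover of $K_3$. By \cite[Lemma~3.5]{G}, two of them are isomorphic only if these representations are translates of each other, that is, if the words agree up to reversal. This leaves twelve isomorphism classes, and we choose seven of them, $X^0,\dots,X^6$. The Euler form of $(2,3)$ is $-5$, so each $\Ext^1(X^i,X^0)$ contains a non--zero elementary class. Lemma~\ref{lem:glue} now gives the functor $\rep S\to\rep K_3$.

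A connected wild quiver with at least three vertices has a quasi--simple regular exceptional representation (\cite{R88}, see also \cite{Ke96}). By \cite{S}, the perpendicular category of such a representation is equivalent to the category of representations of a connected wild quiver with one vertex less. Repeating this, we find in $\rep Q$ an exact abelian subcategory, closed under extensions, that is equivalent to $\rep K_s$ for some $s\geq3$. Its two simple objects are exceptional, so they are tree modules by \cite{R98}. Their extension space has dimension $s$, so it contains three linearly independent elementary classes. Lemma~\ref{lem:glue} gives the functor $\rep K_3\to\rep Q$, and theorem~\ref{thm:wild} is proved.

We deduce corollary~\ref{cor:end}. An indecomposable tree module is defined over $F$, so its endomorphism algebra is local and defined over $F$. Conversely, suppose that $k\otimes\Lambda$ is local. We apply theorem~\ref{thm:wild} to the free right $\Lambda$--module of rank one. This gives a forest module with endomorphism algebra $k\otimes\Lambda$. It is indecomposable, and so it is a tree module.

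\end{document}
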